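\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\wh}[1]{{\widehat{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Odd colorings and virtual concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boden and Chrisman proved that a knot in a thickened surface has zero generalized Alexander polynomial if it is virtually concordant to a homologically trivial knot. We give an elementary proof. When the two variables are set equal to odd integers, the coloring equations of a concordance reduce modulo two to the incidence equations of a graph on an annulus, and the theorem follows from a count of ranks.
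\end{abstract}

\maketitle

\section{Introduction} \label{S1}

One of the oldest obstructions to slicing a classical knot is the Fox--Milnor factorization of its Alexander polynomial \cite{FM}. Virtual knots have a two-variable relative of that invariant, the \emph{generalized Alexander polynomial} $\De^0_K(s,t)$. It originates with Jaeger, Kauffman, and Saleur \cite{JKS}, and was developed for virtual knots by Sawollek \cite{Saw}, Silver and Williams \cite{SW01, SW03}, and Kauffman and Radford \cite{KR}. Boden, Chrisman, and Gaudreau conjectured that it is zero for every slice virtual knot \cite{BCG}. Boden and Chrisman \cite{BC} proved more: it is zero for every knot in a thickened surface that is virtually concordant to a homologically trivial one. The purpose of this paper is to give a short proof of their result, which is Theorem \ref{thm-main} below.

The proof in \cite{BC} uses a construction of Bar-Natan to pass to a two-component welded link, and then Satoh's Tube map to pass to a link of tori in $S^4$. Both steps are shown to respect concordance. The conclusion comes from Stallings' theorem on nilpotent quotients, together with virtual versions of the Chen--Milnor presentation and of a theorem of Hillman on Chen groups. Chrisman later derived the result from his extended Milnor invariants \cite[\S 6.1]{Chr}, which are built from the same ingredients. The combinatorial Stallings theorem of Audoux, Meilhan, and Yasuhara \cite{AMY26} can stand in for the passage to $S^4$, but it too works with nilpotent quotients.

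Our proof uses no knot groups and no auxiliary links. It works directly with the linear equations whose determinant is $\De^0_K$. The one outside result it needs, also used in \cite{BC}, is that a virtual concordance can be presented as a movie of diagrams.

Several of the ideas are borrowed. The equations are those of the Alexander biquandle \cite{KR}, and the substitution in Lemma \ref{lem-rescale} is due to Silver and Williams \cite{SW01, SW06}. Recording crossing relations on the abstract surface of a concordance is the point of view of cut-diagrams \cite{AMY21, AMY26}. Controlling a twisted chain complex by its untwisted specialization is the standard way to prove concordance invariance of nullities of classical links; see \cite[Proposition 2.10]{COT} and \cite{NP}. What we add is a form of this last principle for graphs, Proposition \ref{prop-glue}. It applies to a movie as it stands, and it requires nothing of the Reidemeister moves except that they preserve colorings.

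In \S \ref{S2} we fix notation and outline the argument. The rank count is in \S \ref{S3}. In \S \ref{S4} we apply it to a concordance, prove the theorem, and extend it to links.

\section{Preparations} \label{S2}

\subsection{Basic notions} \label{subsec-basic}
All surfaces, links, and tangles are oriented. A link in a thickened surface $\Si \times I$ determines a virtual link, which is a virtual link diagram up to planar isotopy, detour moves, and Reidemeister moves \cite{Kau99, CKS}. We disregard virtual crossings throughout, so ``crossing'' means classical crossing.

For a diagram or tangle $D$, let $\wh{D}$ be the abstract $1$-manifold that parametrizes it, as in a Gauss diagram. Each crossing has two preimages in $\wh{D}$, its \emph{crossing points}, and these cut $\wh{D}$ into \emph{short arcs}. At a crossing of sign $\ep=\pm1$, we write $o,o'$ for the incoming and outgoing short arcs of the overstrand, and $u,u'$ for those of the understrand.

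An \emph{Alexander numbering} is an integer function $\la$ on the short arcs such that, at each crossing,
\begin{equation} \label{eq-numbering}
\la(u')=\la(o), \qquad \la(o')=\la(u)=\la(o)-\ep.
\end{equation}
Suppose $D$ is drawn on a surface, and that its regions are numbered so that the number to the left of each short arc exceeds the number to its right by one. Giving each short arc the number to its right defines an Alexander numbering. Indeed, if both strands of a crossing point upward, then the two right-hand arcs receive some $m$ and the two left-hand arcs receive $m+1$. The left-hand arcs are $o,u'$ when $\ep=1$ and $u,o'$ when $\ep=-1$.

Such a numbering of regions exists for any tangle in a disk. It also exists for the diagram on $\Si$ of a homologically trivial link in $\Si \times I$: take the multiplicities of an integral $2$-chain that the diagram bounds.

\subsection{Generalized Alexander polynomial}
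Let $D$ be a diagram of a virtual link $L$ with a crossing on every component. List the short arcs in pairs according to the crossing at which they end, in the order $u,o$ if it is positive and $o,u$ if it is negative. Let $M$ be the block diagonal matrix with one block
$$\begin{bmatrix} t^{-1} & 1-(st)^{-1} \\ 0 & s^{-1} \end{bmatrix} \quad \text{or} \quad \begin{bmatrix} s & 0 \\ 1-st & t \end{bmatrix}$$
for each positive or negative crossing, respectively. Let $P$ be the permutation matrix with $P_{ab}=1$ when the short arc $b$ immediately follows $a$. Then $\De^0_L(s,t)=\det(M-P)$ is an invariant of $L$ up to units of $\ZZ[s^{\pm1},t^{\pm1}]$; see \cite{SW03, Mel}. This is the definition used in \cite{BC}.

Written out, $(M-P)x=0$ consists of two equations for each crossing:
\begin{equation} \label{eq-color}
x_{o'}=s^{-\ep}x_o, \qquad x_{u'}=t^{-\ep}x_u+\bigl(1-(st)^{-\ep}\bigr)x_o.
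\end{equation}
Given nonzero rational values of $s$ and $t$, a \emph{coloring} of a diagram or tangle is an assignment of rational numbers $x_a$ to its short arcs that satisfies \eqref{eq-color}. Thus $\De^0_L$ vanishes at the point $(s,t)$ exactly when $D$ has a nonzero coloring.

\subsection{Concordance}
Following Turaev \cite{Tur}, knots $K_0 \subset \Si_0 \times I$ and $K_1 \subset \Si_1 \times I$ are \emph{virtually concordant} if $-K_0 \cup K_1$ bounds a smooth, properly embedded annulus in $W \times I$, for some compact oriented $3$-manifold $W$ bounded by $-\Si_0 \cup \Si_1$. For links one asks for disjoint annuli, each running from one end to the other. A knot is \emph{virtually slice} if it is virtually concordant to the unknot in $S^2 \times I$.

A \emph{movie} is a finite sequence of virtual link diagrams in which each step is a planar isotopy, a detour move, a Reidemeister move, a birth or death of a trivial circle, or an oriented saddle. Its \emph{trace} is the abstract surface swept out by the $1$-manifolds $\wh{D}$. Births, saddles, and deaths contribute handles of index $0$, $1$, and $2$, and the other steps contribute products. Slicing $W$ by a generic Morse function gives the following description, which Kauffman \cite{Kau15} takes as the definition of concordance.

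\begin{theorem}[Carter--Kamada--Saito {\cite[\S 4]{CKS}}] \label{thm-movie}
If two links in thickened surfaces are virtually concordant, then any virtual diagram of the first is joined to any virtual diagram of the second by a movie whose trace is a disjoint union of annuli, each running from the first diagram to the last.
\end{theorem}

\subsection{Sketch of the proof}
Take $s$ and $t$ to be odd integers. Modulo two, \eqref{eq-color} says only that the color does not change along a strand. The coloring equations of a whole movie therefore reduce to the incidence equations of a graph, and the linear relations among the reduced equations are the cycles of that graph. If every cycle lifts to a relation over $\ZZ$, then the equations have the same rank over $\QQ$ as over $\FF_2$, and the movie can be colored by odd integers.

Since the trace is an annulus, the cycles are generated by the first knot and by small circles around the individual moves. The first knot lifts if it has a nonzero coloring, as a homologically trivial knot does. The small circles lift because colorings pass through Reidemeister moves. Hence the last knot has a nonzero coloring.

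\section{Linear systems on graphs} \label{S3}

For a finite graph $G$ with vertex set $V$ and edge set $E$, write $c(G)$ for the number of components and $H_1(G) \subset \FF_2^E$ for the space of cycles modulo two.

\begin{definition}
A \emph{system} on $G$ consists of an unknown $x_v$ for each vertex $v$ and an integral linear form $r_e$ in these unknowns for each edge $e$, such that
$$r_e \equiv x_a+x_b \pmod 2 \qquad \text{if $e$ has ends $a$ and $b$.}$$
We write $\nu(G)$ for the dimension of the space of rational solutions of the equations $r_e=0$. A \emph{subsystem} is a subgraph $S$ such that the forms on the edges of $S$ involve only the unknowns at the vertices of $S$. It is a system in its own right.
\end{definition}

A \emph{relation} is a vector $(n_e) \in \ZZ^E$ with $\sum_e n_e r_e=0$. The reduction of a relation modulo two is a cycle. Let $R(G) \subset H_1(G)$ be the subspace of cycles obtained in this way. A relation in a subsystem $S$ extends by zero to a relation in $G$, so $R(S) \subset R(G)$.

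\begin{lemma} \label{lem-count}
For every system, $\dim \bigl(H_1(G)/R(G)\bigr)=c(G)-\nu(G)$.
\end{lemma}

\begin{proof}
The forms $r_e$ have rank $|V|-\nu(G)$, so the relations form a subgroup of $\ZZ^E$ of rank $|E|-|V|+\nu(G)$. This subgroup is the kernel of a homomorphism to a free abelian group, and hence a direct summand. Its image in $\FF_2^E$ therefore has dimension $|E|-|V|+\nu(G)$. Now subtract this from $\dim H_1(G)=|E|-|V|+c(G)$.
\end{proof}

\begin{proposition} \label{prop-glue}
Let $G$ be a connected system. Suppose that $H_1(G)$ is spanned by the cycles of subsystems $S$ satisfying $\nu(S) \geq c(S)$. Then $G$ has a solution consisting of odd integers.
\end{proposition}

\begin{proof}
For each of these subsystems, Lemma \ref{lem-count} gives $H_1(S)=R(S) \subset R(G)$. Hence $R(G)=H_1(G)$, and the same lemma gives $\nu(G)=c(G)=1$. Scale a nonzero solution so that its entries are integers with no common factor. Modulo two it is nonzero, and it takes equal values at the two ends of every edge. As $G$ is connected, all of its entries are odd.
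\end{proof}

\section{Coloring a concordance} \label{S4}

In this section, colorings are taken with respect to a fixed pair of odd integers $s,t$.

\subsection{Colorings and Reidemeister moves}
The next two lemmas are well known, and we include their proofs for completeness. Put $q=(st)^{-1}$.

\begin{lemma}[Silver--Williams] \label{lem-rescale}
If a diagram or tangle has an Alexander numbering $\la$, then the substitution $x_a=s^{\la(a)}y_a$ turns \eqref{eq-color} into
\begin{equation} \label{eq-quandle}
y_{o'}=y_o, \qquad y_{u'}=q^{\ep}y_u+(1-q^{\ep})y_o.
\end{equation}
In particular, $x_a=s^{\la(a)}$ is a nonzero coloring.
\end{lemma}

\begin{proof}
Substitute, use \eqref{eq-numbering}, and divide the two equations by $s^{\la(o)-\ep}$ and $s^{\la(o)}$, respectively. Any constant $y$ satisfies \eqref{eq-quandle}.
\end{proof}

\begin{lemma} \label{lem-moves}
Let $T$ and $T'$ be the two sides of an oriented Reidemeister move involving $k$ strands. The pairs of colorings of $T$ and $T'$ that agree at all endpoints form a vector space of dimension at least $k$.
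\end{lemma}

\begin{proof}
Number the regions of $T$ and $T'$ as in \S \ref{subsec-basic}. The two numberings jump in the same way along the boundary of the disk, so we may take them to agree there. By Lemma \ref{lem-rescale}, we may then work with \eqref{eq-quandle}.

Write $y*^{\pm1}z=q^{\pm1}y+(1-q^{\pm1})z$ and $*=*^{+1}$. The maps $y \mapsto y*^{\pm 1}z$ are inverse to one another. For either sign of crossing, \eqref{eq-quandle} says that the overstrand keeps its color $z$, and that if the understrand has color $y$ to the right of the overstrand, then it has color $y*z$ to the left.

For the first move, $k=1$ and the constant colorings suffice. In the other two moves the strands lie at $k$ different heights. Any $k$ colors at the incoming ends therefore extend uniquely over each tangle, working from the top strand down, and we need only compare the outgoing colors. In the second move, the lower strand passes under the upper one and returns, so it regains its color.

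In the third move, the top and middle strands behave alike in $T$ and $T'$. Let the top strand have color $w$, and let the middle strand have color $z$ to the right of it and $z*w$ to the left. Let $y$ be the color at the end of the bottom strand that lies to the right of the top strand. The color at its other end is $(y*^{\eta}z)*w$ in one tangle and $(y*w)*^{\eta}(z*w)$ in the other, with the same sign $\eta$. These are equal, because the affine map $y \mapsto y*w$ preserves affine combinations.
\end{proof}

\subsection{The graph of a movie} \label{subsec-graph}
Consider a movie as in Theorem \ref{thm-movie}. Planar isotopies and detour moves change neither $\wh{D}$ nor its crossing data, so we ignore them and call the remaining frames $D_0,\ldots,D_N$. The $i$-th step replaces a tangle $T_i \subset D_{i-1}$ by a tangle $T_i'$ with the same endpoints. Here $T_i$ is empty for a birth and $T_i'$ is empty for a death. Let
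$$C_i=\wh{T}_i \cup \wh{T}_i',$$
with corresponding endpoints identified. For a Reidemeister move on $k$ strands, $C_i$ is a disjoint union of $k$ circles. For a birth, death, or saddle, it is a single circle with no crossing points.

We build a $1$-complex $G$ by running the movie without erasing anything. Start with $\wh{D}_0$, and at the $i$-th step attach $\wh{T}_i'$ by its endpoints to the copy of $\wh{D}_{i-1}$ already present, keeping $\wh{T}_i$. Then $G$ contains every $\wh{D}_i$ and every $C_i$.

\begin{lemma} \label{lem-span}
The space $H_1(G)$ is spanned by the circles of $\wh{D}_0, C_1,\ldots,C_N$. Each component of $G$ contains exactly one circle of $\wh{D}_0$ and one of $\wh{D}_N$.
\end{lemma}

\begin{proof}
Repeat the construction, starting from a collar $\wh{D}_0 \times [-1,0]$ and filling each circle of $C_i$ with a disk at the $i$-th step. After that step we have a surface bounded by $\wh{D}_0 \times \{-1\}$ and $\wh{D}_i$. A Reidemeister move attaches disks along one boundary arc each, which does not change the surface. A birth, saddle, or death attaches a handle of index $0$, $1$, or $2$. So the final surface is the trace of the movie, a union of annuli whose first homology is spanned by the circles of $\wh{D}_0$. It deformation retracts onto $G$ with the disks attached, and both claims follow.
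\end{proof}

Make $G$ into a graph by choosing finitely many vertices, none of them a crossing point. We include all endpoints of the tangles, and enough other points that the edges are arcs containing at most one crossing point each. The edges are oriented by the diagrams.

To an edge from $a$ to $b$ with no crossing point, assign the equation $x_b=x_a$. To the two edges through the two points of a crossing, assign the two equations \eqref{eq-color}. Here $o,o'$ now denote the initial and terminal vertices of the upper edge, and $u,u'$ those of the lower edge. Multiply all the equations by $st$ to clear denominators. Since $st$, $s^{1-\ep}t$, and $st^{1-\ep}$ are odd and $st-(st)^{1-\ep}$ is even, this defines a system on $G$.

Each $\wh{D}_i$ and each $C_i$ contains both points of a given crossing or neither, so it is a subsystem. The solutions on $\wh{D}_i$ are the colorings of $D_i$. The solutions on $C_i$ are the pairs of colorings of $T_i$ and $T_i'$ that agree at the endpoints. Therefore
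\begin{equation} \label{eq-local}
\nu(C_i) \geq c(C_i) \qquad \text{for } i=1,\ldots,N.
\end{equation}
For a Reidemeister move this is Lemma \ref{lem-moves}. For a birth, death, or saddle, we have $c(C_i)=1$ and the constants are solutions.

\subsection{Main result}

\begin{proposition} \label{prop-odd}
Let $K_0$ and $K_1$ be virtually concordant knots. If $\De^0_{K_0}$ vanishes at a pair $(s,t)$ of odd integers, then so does $\De^0_{K_1}$.
\end{proposition}

\begin{proof}
Choose diagrams of $K_0$ and $K_1$, each with at least one crossing. Join them by a movie as in Theorem \ref{thm-movie}, and form the system $G$. By hypothesis $\nu(\wh{D}_0) \geq 1=c(\wh{D}_0)$. Together with \eqref{eq-local} and Lemma \ref{lem-span}, this shows that Proposition \ref{prop-glue} applies. So $G$ has a solution in odd integers, and its restriction to $\wh{D}_N$ is a nonzero coloring of the diagram of $K_1$.
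\end{proof}

\begin{theorem}[Boden--Chrisman] \label{thm-main}
Suppose that a knot $K \subset \Si \times I$ is virtually concordant to a homologically trivial knot. Then $\De^0_K$ is the zero polynomial. In particular, this holds if $K$ is virtually slice.
\end{theorem}

\begin{proof}
Let $K_0$ be the homologically trivial knot. By \S \ref{subsec-basic}, its diagrams on its surface have Alexander numberings. By Lemma \ref{lem-rescale}, $\De^0_{K_0}$ vanishes at every pair of odd integers, and by Proposition \ref{prop-odd} so does $\De^0_K$. A Laurent polynomial in two variables that vanishes on a product of two infinite sets is zero.
\end{proof}

\subsection{Applications}
The same count works for links.

\begin{proposition} \label{prop-links}
For odd integers $s,t$, the dimension of the space of colorings of a link is invariant under virtual concordance. Consequently, $\De^0_L=0$ for every link $L$ that is virtually concordant to a homologically trivial link.
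\end{proposition}

\begin{proof}
Form $G$ as in \S \ref{subsec-graph}. By \eqref{eq-local} and Lemma \ref{lem-count}, the circles of every $C_i$ lie in $R(G)$. By Lemma \ref{lem-span}, $H_1(\wh{D}_0)/R(\wh{D}_0)$ therefore maps onto $H_1(G)/R(G)$. Since $c(G)=c(\wh{D}_0)$, Lemma \ref{lem-count} gives $\nu(\wh{D}_0) \leq \nu(G)$.

A solution on $G$ in integers with no common factor is odd on some whole component of $G$, and that component meets $\wh{D}_N$. So restriction to $\wh{D}_N$ is injective on rational solutions, and $\nu(G) \leq \nu(\wh{D}_N)$. Reversing the movie gives $\nu(\wh{D}_N) \leq \nu(\wh{D}_0)$, which proves the first claim. The second follows as in Theorem \ref{thm-main}.
\end{proof}

\begin{example}
The parity hypothesis in Proposition \ref{prop-odd} cannot be dropped. The virtual knot $3.2$ in Green's table \cite{Green} has Gauss code {\tt O1-O2+U1-O3-U2+U3-}. Starting with the color $1$ and applying \eqref{eq-color} once around the knot, we meet the colors
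$$s, \quad 1, \quad p=1+t-st, \quad sp, \quad t^{-1}sp+s-t^{-1}, \quad (1+s-st)p+st-1.$$
Subtracting $1$ from the last gives $\De^0_{3.2}=\pm(1-s)(1-t)(1-st)$. (The formula printed in the arXiv version of \cite{BC} has a spurious factor $t+1$.) According to \cite[\S 2.4]{BC}, the knot $3.2$ is concordant to $5.343$, whose polynomial is $\pm(1-s)(1-t)(1-st)(s^2t+st-s)$. The extra factor is odd whenever $s$ and $t$ are, so the two polynomials have the same odd zeros. At $(s,t)=(-2,-1)$, however, the second vanishes and the first does not.
\end{example}

\subsection{Concluding remarks}
The hypothesis that the trace is an annulus enters only through Lemma \ref{lem-span}. A trace of positive genus carries further cycles, and these need not lift to relations. The route taken in \cite{BC} and \cite{Chr} also controls the nilpotent quotients of the extended knot group, which give finer slice obstructions than $\De^0_K$. The argument here makes no claim about those quotients, and shows that the theorem on the polynomial does not depend on them.

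\end{document}
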